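# Exact laws for the segregation length of inertial particles in a model of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The segregation of two types of inertial particles is measured by the Kolmogorov distance $S(r)$ between their densities, coarse-grained at scale $r$, and by the length $r_{seg}$ at which $S=1/2$. Simulations placed the maximal $r_{seg}$ at about twice the Taylor microscale. We study both quantities analytically in a Kraichnan model with a viscous cutoff and an inertial range. For two given particle types, $r_{seg}$ stays between two multiples of the Kolmogorov length at all Reynolds numbers. In the limit of strong segregation we obtain the full density statistics, which is inverse Gaussian. It yields the parameter-free laws $S=e^{2k}\,\mathrm{erfc}\sqrt{2k}$, with $k=r^3/V$, and $r_{seg}=0.666\,V^{1/3}$, where $V$ is a cluster volume read off the pair correlation.

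---

Turbulence stirs a dye towards uniformity, but it does not do the same to particles whose density differs from that of the fluid. These slip with respect to the flow and gather in clusters [1,2], which changes how often they meet in clouds or in flotation devices. Heavy particles leave the vortices and light ones enter them, so two types released in the same flow *segregate*. A type is specified by its Stokes number $St$ and by a density parameter $\beta$, equal to 0 for very heavy particles, 1 for neutral ones and 3 for bubbles.

Calzavarini, Cencini, Lohse and Toschi [3] introduced an indicator $S(r)$ of this effect and an associated length $r_{seg}$. In simulations at $Re_\lambda=75$ and $180$ they found maximal lengths of $27\eta$ and $48\eta$, where $\eta$ is the Kolmogorov length. Both values are close to twice the Taylor microscale $\lambda$. Two moderate Reynolds numbers cannot fix a scaling law, and to our knowledge no theory of $r_{seg}$ has been given since. This Letter provides one, for a model in which the Reynolds number is arbitrary.

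To first order in the response time $\tau$, a particle moves with velocity $\mathbf u-(1-\beta)\tau\,{\rm D}_t\mathbf u$ [1]. In the spirit of Refs. [4,5], we keep this form and replace the fluid velocity and acceleration by independent, white-in-time Gaussian fields [6]:

$$d\mathbf x=d\mathbf U(\mathbf x,t)-\kappa\,d\mathbf A(\mathbf x,t),\qquad \kappa\propto(1-\beta)St. \tag{1}$$

Lengths are in units of $\eta$. The box is periodic with side $L\gg1$, so that $Re\sim L^{4/3}$ and $\lambda\sim L^{1/3}$. The covariance per unit time of the field in (1) is $\mathsf b=\mathsf b^U+\kappa^2\mathsf b^A$, with

$$\mathsf b^U(\mathbf x)=\int_1^{L/2}\ell^{4/3}\,\mathsf B^U(\mathbf x/\ell)\frac{d\ell}{\ell},\qquad \mathsf b^A(\mathbf x)=\int_1^{L/2}\mathsf B^A(\mathbf x/\ell)\frac{d\ell}{\ell}. \tag{2}$$

Here $\mathsf B^U$ (solenoidal) and $\mathsf B^A$ (potential) are arbitrary smooth, nonzero, isotropic covariances that vanish outside the unit ball. The powers of $\ell$ are those of Kolmogorov scaling. Below, $c$ and $C$ are positive constants independent of $L$, and $\asymp$ means equality up to such constants.

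Particles of one type perform a joint diffusion, whose generator and quadratic form are

$$\mathcal L=\tfrac12\sum_{i,j}\mathsf b(\mathbf x_i-\mathbf x_j):\nabla_i\nabla_j,\qquad \Gamma(f,h)=\tfrac12\sum_{i,j}\nabla_if\cdot\mathsf b(\mathbf x_i-\mathbf x_j)\nabla_jh. \tag{3}$$

We write $\Gamma(f)=\Gamma(f,f)$. A uniform distribution released in the remote past converges to a random probability measure $\mu$. Particles drawn independently from $\mu$ have a stationary joint law [7], so $\langle\mathcal Lf\rangle=0$.

Let $\rho=\mu(Q)L^3/r^3$ be the normalized density in a cube $Q$ of side $r$. For infinitely many particles, the mean of the indicator of Ref. [3] is

$$S(r)=\tfrac12\langle|\rho_1-\rho_2|\rangle=1-\langle\min(\rho_1,\rho_2)\rangle, \tag{4}$$

where the subscripts denote the two types. With $N$ particles per type, the Jensen and Cauchy–Schwarz inequalities show that the mean indicator exceeds (4) by at most $(L^3/2Nr^3)^{1/2}$. We define $r_{seg}$ as the largest $r$ with $S(r)\geq1/2$.

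Evaluating (4) requires the whole distribution of the density. Theories of the pair correlation, for unlike particles [8] or in the inertial range [9], give only second moments. The log-normal law of Ref. [10] concerns weak inertia and $r\ll\eta$. Multifractal exponents [11] and the power laws found in one dimension [12] also concern small scales. Inertial-range density distributions have been measured and modelled phenomenologically [13]. None of these determines $S$ where $r_{seg}\gg\eta$.

We first recall the pair statistics, which follow from a standard quadrature [4,7,14]. The separation of two like particles has generator $\mathsf d:\nabla\nabla$, where $\mathsf d=\mathsf b(0)-\mathsf b(\mathbf x)$. For bounded $\kappa$, Eq. (2) gives a longitudinal component $K(r)\asymp\min(r^2,r^{4/3})$. It also gives $\nabla\cdot\mathsf d=\kappa^2q(r)\,\mathbf x/r$, with $|q|\le C\min(r,1/r)$. The stationary density of separations has zero flux and is proportional to

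$$g(r)=\exp\int_r^{L/2}\frac{\kappa^2q}{K}\,dr', \tag{5}$$

with $g=1$ beyond $L/2$. For $r\le1$ we have $K=\gamma r^2[1+O(r^2)]$, where $\gamma=\gamma_U+\kappa^2\gamma_A$. Since $\mathbf A$ is potential, $q=\frac{10}{3}\gamma_Ar+O(r^3)$. Hence, with $g_0\asymp1$,

$$g=g_0r^{D-3}[1+O(r^2)]\quad(r\le1),\qquad g=1+O(r^{-4/3})\quad(r\ge1). \tag{6}$$

The correlation dimension $D$ and the *cluster volume* $V$ are

$$D=3\,\frac{\kappa_c^2-\kappa^2}{\kappa_c^2+9\kappa^2},\qquad V=\frac{4\pi g_0}{D}, \tag{7}$$

where $\kappa_c^2=9\gamma_U/\gamma_A$ has a finite limit as $L\to\infty$. By (6), the integral of $g-1$ over a ball of radius $r\ge1$ is $V+O(r^{5/3})$. The value $\kappa_c$ is the threshold of path coalescence [7,15], and we take $|\kappa|<\kappa_c$ throughout.

We can now state the two results.

*(I) For any two distinct types and at every Reynolds number,*

$$c(\kappa_1,\kappa_2)\le r_{seg}\le C\max(V_1,V_2)^{1/3}. \tag{8}$$

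For fixed types the $V_i$ remain bounded as $L\to\infty$. Thus $r_{seg}$ is of order $\eta$, and $r_{seg}/\lambda$ decays like $Re^{-1/4}$.

*(II) Let $L\to\infty$, with the first type approaching the threshold so that $V/L^3\to\theta$, where $V=V_1$. Then let $\theta\to0$. If $r^3/V\to k\in(0,\infty)$, the law of $\rho_1$ converges, with all its moments, to*

$$P(\rho)=\sqrt{\frac{k}{2\pi\rho^3}}\;\exp\left[-\frac{k(\rho-1)^2}{2\rho}\right]. \tag{9}$$

*For any second type with $V_2/V\to0$,*

$$S(r)\to e^{2k}\,\mathrm{erfc}\sqrt{2k},\qquad r_{seg}/V^{1/3}\to0.666\ldots \tag{10}$$

This is the limit of strong segregation, $\eta\ll r_{seg}\ll L$. The laws (9) and (10) do not depend on $\mathsf B^U$ or $\mathsf B^A$, and they show that the power of $V$ in (8) cannot be lowered.

We begin with the upper bound in (8). Equation (6) gives $L^3/\!\int\! g\le1+CL^{-4/3}$. Integrating $g$ over $Q\times Q$ then yields

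$$\langle(\rho-1)^2\rangle\le C\,(V/r^3+r^{-4/3}),\qquad 1\le r\le L. \tag{11}$$

Since $S$ is at most half the sum of the two standard deviations, and $V\ge c$, the bound follows.

For the lower bound, suppose $\kappa_1\ne0$. The mixed pair correlation $g_{12}$ is given by (5) with $\kappa^2$ replaced by $\kappa_1\kappa_2$, and with $K$ replaced by the relative diffusivity of unlike particles. The latter is at least that due to $\mathbf U$, and it is at least $c(\kappa_1-\kappa_2)^2$ near $r=0$. Hence $g_{12}\asymp1$ and $\langle\rho_1\rho_2\rangle\le C$, with constants that depend on the types. For every $M>0$,

$$\min(\rho_1,\rho_2)\le\sqrt{M\rho_1}+\rho_1\rho_2/M .$$

It therefore suffices to show that $\langle\sqrt{\rho_1}\rangle\to0$ as $r\to0$, uniformly in $L$.

Let $\varrho_t$ be the density that the last $t$ time units of the flow produce from a uniform one. Its average over $Q$ is the conditional mean of $\rho_1$ given that part of the flow. Jensen's inequality gives

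$$\langle\sqrt{\rho_1}\rangle\le\langle\sqrt{\varrho_t}\rangle+\big(Cr\langle|\nabla\varrho_t|\rangle\big)^{1/2}.$$

The Jacobian $J$ along a trajectory is a geometric Brownian motion of unit mean, so $\langle\sqrt{\varrho_t}\rangle=\langle\sqrt J\rangle\le e^{-c\kappa_1^2t}$. The two-point function $G$ of $\varrho_t$ obeys $\partial_tG=\nabla\nabla:(\mathsf dG)$. Because $\mathsf d=O(r^2)$, its Taylor coefficients of orders zero and two obey closed linear equations, with coefficients bounded uniformly in $L$. Hence $\langle|\nabla\varrho_t|^2\rangle\le Ce^{Ct}$. Taking first $t$ large and then $r$ small completes the proof of (I).

Before proving (II) we describe its mechanism. Near the threshold, the logarithm of a small separation diffuses with a weak drift [16], so particles that meet may stay together for a very long time. All the separations inside such a cluster are stretched by a common factor. The cluster thus retains the order of its mergers, in the form of a binary tree. Each merger contributes a factor $V$, and there are $(2n-3)!!$ binary trees with $n$ labelled leaves. These numbers determine the cumulants of (9).

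The proof has five steps. Its use of the natural scale of the pair follows Ref. [14], where sticky pairs arise in a different limit. The idea of characterizing sticky $n$-point motions by martingale identities is found in Ref. [17]. In the first four steps $\theta$ is fixed, so $D\asymp L^{-3}$.

First, we assign a *depth* to each pair. Let $\chi$ be a smooth nonincreasing function, equal to 1 on $[0,1/4]$ and to 0 beyond $1/2$. Define

$$z(r)=L^{-7/3}+g_0\gamma\int_r^\infty\frac{\chi(r'/L)}{r'^2gK}\,dr',\qquad H=\ln(1+Dz). \tag{12}$$

On radial functions $\mathcal Lf=(r^2gKf')'/(r^2g)$. Therefore

$$\mathcal Lz=\gamma D\frac{V}{L^3}\frac{\sigma(r/L)}{g},\qquad \mathcal LH=\frac{D\,\mathcal Lz}{1+Dz}-\Gamma(H), \tag{13}$$

where $\sigma(y)=-\chi'(y)/4\pi y^2$ has unit integral over the unit torus. From (6) we obtain

$$\begin{aligned}r\le1:&\quad e^H=r^{-D}+O(D),&&\Gamma(H)=\gamma D^2[1+O(r^2+D)],\\ r\ge1:&\quad z\asymp r^{-7/3},&&\Gamma(H)=O(D^2r^{-16/3}).\end{aligned} \tag{14}$$

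Draw a sequence of particles from $\mu$, with depths $H_{ij}$ and rescaled positions $\mathbf y_i=\mathbf x_i/L$. Pass to any subsequence $L\to\infty$ along which their joint laws converge. Everything below holds for every such limit.

By (6) and (14), a pair is *bound* with probability $\theta/(1+\theta)$. In that case $r_{ij}\to0$, and $H_{ij}$ is exponentially distributed with unit mean. Otherwise $H_{ij}=0$ and $\mathbf y_i-\mathbf y_j$ is uniform. The triangle inequality becomes $H_{il}\ge\min(H_{ij},H_{jl})$. Being bound is thus an equivalence relation, written $i\sim j$, whose classes we call clusters. Within a cluster the depths define a rooted tree.

Second, we show that, given the depths, *the clusters have independent uniform positions*. Apply stationarity to $\Phi(\mathbf y)F(H)$, where both factors are smooth and bounded together with their first two derivatives. The term $F\mathcal L\Phi$ is of order $L^{-2/3}$, while the others are $O(DL^{-1/3})$. Hence $\langle F\mathcal L_\infty\Phi\rangle=0$, where $\mathcal L_\infty$ is built as in (3) from the solenoidal covariance $\int_0^{1/2}\ell^{4/3}\mathsf B^U(\mathbf y/\ell)\,d\ell/\ell$. By approximation, this extends to all bounded $F$.

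Take $F\ge0$, supported on the event that some given particles lie in distinct clusters. Let $\psi$ be the $F$-weighted law of their positions. Its pair marginals have bounded densities. Away from the diagonals $\mathbf y_i=\mathbf y_j$, the operator $\mathcal L_\infty$ is smooth and symmetric. It is also elliptic there, because sufficiently small eddies move distinct points independently. So $\psi$ is a smooth solution of $\mathcal L_\infty\psi=0$ off the diagonals, and

$$\mathcal L_\infty(1+\psi^2)^{1/2}=(1+\psi^2)^{-3/2}\,\Gamma_\infty(\psi).$$

Integrate this against a cutoff that vanishes within $\delta$ of the diagonals and equals one beyond $2\delta$. After integration by parts, the left side is $O(\delta^{-2}\delta^3)$. Letting $\delta\to0$ gives $\Gamma_\infty(\psi)=0$, so $\psi$ is constant. In particular, $\sigma$ may be replaced by its mean, 1, for unbound pairs.

Third, we derive a *closed identity for the depths*. By (14) and the Cauchy–Schwarz inequality, $\Gamma(H_{ij},H_{lm})=o(D^2)$ unless both pairs are bound. For bound pairs with directions $\mathbf e$ and $\mathbf e'$, Taylor expansion gives

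$$\Gamma(H_{ij},H_{lm})=-\tfrac12D^2(\mathbf e\cdot\nabla)(\mathbf e'\cdot\nabla)\,\mathbf e\cdot\mathsf b(\mathbf x_i-\mathbf x_l)\,\mathbf e'+o(D^2).$$

If the pairs lie in different clusters, this is $o(D^2)$, since $\nabla\nabla\mathsf b=O(L^{-2/3})$.

If they lie in the same cluster, use test functions $\Phi(\mathbf e,\mathbf e')F(H)$, with $F$ supported on that event. The terms with derivatives of $F$ are $O(D)$. The limiting law of $(\mathbf e,\mathbf e')$ is therefore stationary for the linearized flow. The two largest Lyapunov exponents of an isotropic Brownian flow are distinct [7], so any two directions align almost surely. Stationarity then forces $\mathbf e'=\pm\mathbf e$, and the expression above becomes $\gamma D^2+o(D^2)$.

We now divide $\langle\mathcal LF(H)\rangle=0$ by $\gamma D^2$ and use (13). All terms are bounded, and the limit is

$$\Big\langle\sum_{\mathcal C}(\partial_{\mathcal C}^2-\partial_{\mathcal C})F+\theta\sum_{i\not\sim j}\frac{\partial F}{\partial H_{ij}}\Big\rangle=0. \tag{15}$$

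Here $\mathcal C$ runs over clusters, and $\partial_{\mathcal C}$ is the sum of $\partial/\partial H_{ij}$ over the pairs in $\mathcal C$.

Fourth, we control *triple mergers*, which (15) alone does not exclude. Take three particles and set $u_{ij}=\ln z_{ij}$. Suppose that the shortest side of their triangle, say $R=r_{12}$, lies in $[2,L/4]$. Then $\sum\Gamma(u_{ij})\le CR^{-2/3}$. The eddies with $R/2\le\ell\le R$ move the three particles independently, and all other eddies contribute nonnegatively to $\Gamma$. Hence

$$\Gamma(u_{12}-u_{13})\ge cR^{4/3}|\nabla_2u_{12}|^2\ge cR^{-2/3}.$$

Now $\Gamma(\sum u_{ij})$ equals $3\sum\Gamma(u_{ij})$ minus the forms $\Gamma$ of the three differences. It follows that $s\,\Gamma(\sum u_{ij})\le\sum\Gamma(u_{ij})$ for some fixed $s\in(1/3,1/2)$. By the chain rule, the function $W=A_0D(z_{12}z_{13}z_{23})^s$, with $A_0$ a constant, satisfies

$$\mathcal LW\le sW\sum\mathcal Lz_{ij}/z_{ij}.$$

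The right side vanishes unless some side exceeds $L/4$, and it is at most $CL^{-2/3}W$. If all three sides exceed $L/4$, the bound $\mathcal LW\le CL^{-2/3}W$ holds directly.

Consider the minimum of $H_{12}$, $H_{13}$, $H_{23}$ and $W$. Since $H\le Dz$, the minimum can be $W$ only if $(\max z_{ij})^{3s-1}\le1/A_0$. We fix $A_0$ so large that all sides then exceed 2. If $W$ is the minimum and some side exceeds $L/4$, then $W\le CDL^{-7/3}$ and $\mathcal LW\le CD^2$. The drift of whichever function is minimal is thus always at most $CD^2$.

The local times in the Itô–Tanaka formula can only decrease a minimum. In the stationary state this drift therefore has nonnegative mean. After division by $\gamma D^2$, it tends to $-1$ if the particles form one cluster, and to $\theta\sigma$ if they form two. If they form three, then $W=o(DL^{-7/3})$ because $3s>1$. In that case $W$ is the minimum, and the rescaled drift is at most $o(1)$. Fatou's lemma now gives, for three particles,

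$$\Pr(\text{one cluster})\le\theta\,\Pr(\text{two clusters}). \tag{16}$$

Fifth, we *solve for the trees*. Fix a rooted binary tree $T$ with $n\ge2$ labelled leaves, whose root has subtrees $T'$ and $T''$. At each internal node $v$, choose one leaf from each of the two branches and let $H_v$ be the depth of that pair. Let $h_v$ be $H_v$ minus the value at the parent node, and let $h_0$ be the value at the root. All the $h_v$, including $h_0$, are positive exactly when the $n$ particles form one cluster with tree $T$.

Insert $F=f(h_0)\Psi$ in (15). Here $f(0)=0$, and $\Psi$ is a product of smooth functions of the other $h_v$, compactly supported in $(0,\infty)$. Shifting all the depths together changes only $h_0$. When $h_0=0$, every derivative of $F$ along the subtrees carries the factor $f(0)=0$. We are left with

$$\langle(f''-f')\Psi;\,h_0>0\rangle+\theta f'(0)\langle\Psi;\,h_0=0\rangle=0, \tag{17}$$

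where the semicolon restricts the average to an event. The choices $f=1-e^{-th}$ determine the Laplace transform in $h_0$. For any bounded $\varphi$ they give

$$\langle\varphi(h_0)\Psi;\,h_0>0\rangle=\theta\,\langle\Psi;\,h_0=0\rangle\int_0^\infty\varphi(h)e^{-h}dh. \tag{18}$$

Take $n=3$ and $\varphi=1$, let $\Psi$ increase to 1, and sum over the three trees. The clusters with a binary tree already saturate (16). Three particles therefore never have three equal positive depths, so *all trees are binary*. Summing (18) over trees now gives, for any number of particles,

$$\Pr(\text{one cluster})=\theta\,\Pr(\text{two clusters}). \tag{19}$$

The array $(H_{ij})$ is exchangeable. Conditionally on its invariant $\sigma$-field, disjoint groups of particles are therefore independent. Moreover, $n\ge2$ given particles share a cluster with conditional probability $p_n=\sum_am_a^n$, where the $m_a$ are the cluster masses [18]. Set $p_1=1$.

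The quantity $p_n$ is the $(n-1)$th moment of the mass of the cluster containing a given particle. Hölder's inequality thus gives $p_np_l\le p_{n+l-1}$. With (19), this implies $\langle p_n\rangle\le2^{n-1}\theta\langle p_{n-1}\rangle$. Using the same inequality again, all moments of $\theta^{1-n}p_n$ remain bounded as $\theta\to0$.

Let $X_T[\phi]$ be $\theta^{1-n}$ times the conditional mean of a function $\phi$ of the $h_v$, restricted to the event that all of them are positive. For a single leaf set $X_T=1$. We claim that, as $\theta\to0$,

$$X_T[\phi]\to\int\phi\prod_ve^{-h_v}dh_v \tag{20}$$

in every $L^p$ with $p<\infty$. The claim is made for $\phi=1$ and for products of smooth compactly supported functions, and we prove it by induction on $n$.

Write $\Psi=\Psi'\Psi''$ according to the two subtrees, and let $\bar\Psi$ be its integral against $\prod e^{-h_v}$. The probability that the subtrees share a cluster is $O(\theta^{n-1})$. Hence

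$$\theta^{2-n}\langle\Psi;\,h_0=0\rangle=\langle X_{T'}[\Psi']X_{T''}[\Psi'']\rangle+O(\theta)\to\bar\Psi .$$

Together with (18), this proves (20) for the mean, including the case $\phi=1$.

For the variance, let $f_t$ solve $\partial_tf=f''-f'$, with $f_t(0)=0$ and smooth initial datum $\varphi$ compactly supported in $(0,\infty)$. Set $X_t=X_T[f_t\Psi]$. Apply (15) to the product of two copies of $f_t\Psi$ on disjoint sets of particles. The mixed second derivative contributes only if all $2n$ particles share a cluster, which has probability $O(\theta^{2n-1})$. Thus

$$\frac{d}{dt}\langle X_t^2\rangle=-2f_t'(0)\,\langle X_tX_{T'}[\Psi']X_{T''}[\Psi'']\rangle+O(\theta)=-2f_t'(0)\,\bar\Psi\,\langle X_t\rangle+o(1).$$

By (17), $d\langle X_t\rangle/dt=-f_t'(0)\bar\Psi+o(1)$. The variance of $X_t$ is therefore independent of $t$ in the limit $\theta\to0$.

On the other hand, (18) gives $\langle|X_t|\rangle\le C\int|f_t|e^{-h}dh$, which vanishes as $t\to\infty$. The higher moments of $X_t$ are bounded uniformly in $t$ and $\theta$. The limiting variance must then be zero, which proves (20) for $\phi=\varphi\Psi$. For $\phi=1$, approximate from below by such functions and use the convergence of the mean. The induction is complete, and summing over trees gives

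$$\theta^{1-n}p_n\to(2n-3)!!\,,\qquad\text{with }(-1)!!=1. \tag{21}$$

We can now compute the density in a cube. The moment $\langle\mu(Q)^n\rangle$ is the probability that $n$ particles all lie in $Q$. The cube occupies a fraction $k\theta$ of the box. By the second step, this moment tends to $\sum_\pi(k\theta)^{|\pi|}\Pr(\pi)$ as $L\to\infty$, where $\pi$ runs over partitions into $|\pi|$ clusters. By (21), and since coarser partitions are of higher order in $\theta$,

$$\Pr(\pi)=\theta^{\,n-|\pi|}\Big[\prod_{\mathcal C\in\pi}(2|\mathcal C|-3)!!+o(1)\Big].$$

The variable $k\rho=\mu(Q)/\theta$ therefore has limiting cumulants $k(2n-3)!!$, with generating function $k(1-\sqrt{1-2t})$. This function is analytic at $t=0$, so the moments determine the law, which is the inverse Gaussian (9).

By (11), $\rho_2\to1$ in mean square. Hence $S\to\int_0^1(1-\rho)P(\rho)\,d\rho$. The substitution $\xi=\sqrt{k/2}\,(\rho^{1/2}+\rho^{-1/2})$ turns this into

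$$\frac{2}{\sqrt\pi}\,e^{2k}\int_{\sqrt{2k}}^\infty e^{-\xi^2}d\xi ,$$

which is the first law in (10). This function decreases strictly from 1 to 0 and equals $1/2$ at $k\simeq0.296$. The convergence is locally uniform in $k$, and (11) excludes further crossings at large $k$. This completes the proof of (II).

The same argument covers a heavy and a light type that are both strongly clustered, with $\kappa_1\to\kappa_c$, $\kappa_2\to-\kappa_c$ and $V_1/V_2$ fixed. Since $g_{12}\asymp1$, unlike particles are never bound, and the second step applies to the clusters of both types together. The limits (21) are deterministic, so mixed moments factorize. Thus $\rho_1$ and $\rho_2$ are independent with laws (9), where $k_i=r^3/V_i$. Integrating over $\rho_1\rho_2$ at fixed $\rho_1/\rho_2$ gives

$$S\to\frac2\pi\,e^{k_1+k_2}\int_{2\sqrt{k_1k_2}}^\infty\mathrm K_0\Big(\sqrt{\xi^2+(k_1-k_2)^2}\Big)\,d\xi, \tag{22}$$

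where $\mathrm K_0$ is the modified Bessel function. Equation (22) reduces to (10) as $k_2\to\infty$.

In conclusion, we have determined the Reynolds-number scaling of the segregation length in the model (1), and the whole curve $S(r)$ when segregation is strong. The Taylor microscale enters neither result. For fixed types $r_{seg}$ is of order $\eta$, whereas near the threshold it follows $V^{1/3}\asymp\eta D^{-1/3}$ up to a finite fraction of the box. Since $|1-\beta|$ is twice as large for bubbles as for very heavy particles, bubbles reach this regime at half the Stokes number.

Result (I) is consistent with the data of Ref. [3] for a fixed pair of types. At $St=1.1$, the length grows only from $25\eta$ to $29\eta$, while $\lambda$ grows from $13\eta$ to $21\eta$. This suggests that, at given $St$ and $\beta$, the segregation between bubbles and solids need not spread over more Kolmogorov lengths as the Reynolds number increases.

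Our results are proved for the model, not for Navier–Stokes turbulence. Equation (1) omits time correlations, intermittency and caustics, and it extrapolates a small-$St$ expansion to $\kappa$ of order one. Result (II) is an iterated limit: we have not shown that it is uniform over the whole range $\eta^3\ll V\ll L^3$. Simulated bubbles have a minimal Kaplan–Yorke dimension of about 1.4 [19], so they do not reach this limit, and the accuracy of (10) for them remains to be tested.

Finally, the mechanism behind (9) involves only a weakly biased logarithmic stretching, the alignment of separations and binary encounters. We therefore conjecture that it holds in other mixing flows close to coalescence. Two of its consequences have no adjustable parameter and can be checked from particle positions alone: $r_{seg}=0.666\,V^{1/3}$, and $\langle(\rho-1)^3\rangle=3\langle(\rho-1)^2\rangle^2$.

---

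[1] M. R. Maxey, J. Fluid Mech. **174**, 441 (1987).

[2] J. Bec, K. Gustavsson, and B. Mehlig, Annu. Rev. Fluid Mech. **56**, 189 (2024).

[3] E. Calzavarini, M. Cencini, D. Lohse, and F. Toschi, Phys. Rev. Lett. **101**, 084504 (2008); arXiv:0802.0607.

[4] T. Elperin, N. Kleeorin, and I. Rogachevskii, Phys. Rev. Lett. **77**, 5373 (1996); Phys. Rev. E **58**, 3113 (1998).

[5] E. Balkovsky, G. Falkovich, and A. Fouxon, Phys. Rev. Lett. **86**, 2790 (2001).

[6] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[7] Y. Le Jan, Z. Wahrsch. Verw. Gebiete **70**, 609 (1985); Ann. Inst. H. Poincaré Probab. Statist. **23**, 111 (1987); P. Baxendale and T. E. Harris, Ann. Probab. **14**, 1155 (1986).

[8] J. Chun *et al.*, J. Fluid Mech. **536**, 219 (2005); J. Bec, A. Celani, M. Cencini, and S. Musacchio, Phys. Fluids **17**, 073301 (2005).

[9] A. D. Bragg, P. J. Ireland, and L. R. Collins, Phys. Rev. E **92**, 023029 (2015); T. Ariki *et al.*, Phys. Rev. E **97**, 033109 (2018).

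[10] I. Fouxon, Phys. Rev. Lett. **108**, 134502 (2012).

[11] J. Bec, K. Gawędzki, and P. Horvai, Phys. Rev. Lett. **92**, 224501 (2004).

[12] M. Pradas, A. Pumir, G. Huber, and M. Wilkinson, arXiv:1701.08262.

[13] J. Bec *et al.*, Phys. Rev. Lett. **98**, 084502 (2007); J. Bec and R. Chétrite, New J. Phys. **9**, 77 (2007).

[14] K. Gawędzki and P. Horvai, J. Stat. Phys. **116**, 1247 (2004); arXiv:nlin/0309027.

[15] M. Wilkinson and B. Mehlig, Phys. Rev. E **68**, 040101(R) (2003).

[16] M. Wilkinson, B. Mehlig, K. Gustavsson, and E. Werner, arXiv:1001.2788.

[17] C. Howitt and J. Warren, Ann. Probab. **37**, 1237 (2009).

[18] O. Kallenberg, *Probabilistic Symmetries and Invariance Principles* (Springer, 2005), Ch. 7; J. Pitman, *Combinatorial Stochastic Processes* (Springer, 2006), Ch. 2. The latter book also treats the classical links between binary trees, Brownian excursions and the stable law of index 1/2 that underlies (9).

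[19] E. Calzavarini, M. Kerscher, D. Lohse, and F. Toschi, J. Fluid Mech. **607**, 13 (2008); arXiv:0710.1705.
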